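# A short proof of the geometric approximation of non-local interface conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Khrabustovskyi proved that Neumann Laplacians on two domains joined by many short, thin passages converge to a Laplacian with a non-local $\delta'$-type interface condition. We give a short proof based on one calculus inequality, obtained by sliding and dilating the mouth of a passage. The constant in this inequality is independent of the shape of the mouth. The proof uses weaker hypotheses than the original and gives strong, rather than weak, convergence in $H^1$.

## 1. Setting and result

We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)$. The measure of $U$ in its own dimension is $|U|$, and $\langle u\rangle_U$ is the mean of $u$ over $U$. The parameter $\varepsilon$ runs through an arbitrary sequence tending to $0$. Constants do not depend on $\varepsilon$ or on the passage.

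**The limit operator.** Let $n\ge2$ and $\Pi=\{x_n=0\}\cong\mathbb R^{n-1}$. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with $\Gamma=\Omega\cap\Pi\neq\emptyset$. Assume that $\Omega^\pm=\Omega\cap\{\pm x_n>0\}$ have the cone property. Put
$$V=H^1(\Omega\setminus\Gamma)=H^1(\Omega^+)\oplus H^1(\Omega^-),$$
with the usual $H^1$ inner product $(\cdot,\cdot)_V$. The traces of $u\in V$ from $\Omega^\pm$ are denoted by $u^\pm$. For a continuous kernel $K\ge0$ on $\overline\Gamma\times\overline\Gamma$, let
$$b(u,v)=\int_\Gamma\int_\Gamma K(x,y)\,\big(u^+(x)-u^-(y)\big)\,\overline{\big(v^+(x)-v^-(y)\big)}\,dx\,dy .$$
Let $H$ be the operator in $L^2(\Omega)$ associated with the form $(\nabla u,\nabla v)_{\Omega\setminus\Gamma}+b(u,v)$ on $V$, and let $R=(H+1)^{-1}$. Thus $u=Rf$ is characterized by
$$(u,v)_V+b(u,v)=(f,v)_\Omega\qquad(v\in V).\tag{1}$$

**The manifolds.** For each $\varepsilon$ we are given finitely many passages, indexed by $i$; we suppress $\varepsilon$ in their data. Passage $i$ has two *mouths* $D_i^\pm\subset\Gamma$, which are congruent Lipschitz domains in $\Pi$ and may be far apart. The mouth $D_i^\pm$ lies in a disc of $\Pi$ with radius $d_i$ and centre $x_i^\pm\in\overline\Gamma$.

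The passage itself is the cylinder $T_i=D_i^+\times(0,h_i)$, with coordinates $(y,t)$. Its top is glued to $\Omega^+$ along $D_i^+$. Its bottom is glued to $\Omega^-$ along $D_i^-$ by the congruence. Its *conductance* is $\kappa_i=|D_i^\pm|/h_i$.

Call the glued space $M_\varepsilon$, and let $T_\varepsilon$ be the disjoint union of the passages. The space $H^1(M_\varepsilon)$ consists of the functions that are $H^1$ on each piece and have matching traces on the glued faces. Its inner product and norm are $(\cdot,\cdot)_\varepsilon$ and $\|\cdot\|_\varepsilon$. Let $H_\varepsilon$ be the Neumann Laplacian on $M_\varepsilon$, and let $R_\varepsilon=(H_\varepsilon+1)^{-1}$. Thus $u_\varepsilon=R_\varepsilon f_\varepsilon$ is characterized by
$$(u_\varepsilon,z)_\varepsilon=(f_\varepsilon,z)_{M_\varepsilon}\qquad(z\in H^1(M_\varepsilon)).\tag{2}$$
In particular, $\|u_\varepsilon\|_\varepsilon\le\|f_\varepsilon\|_{M_\varepsilon}$. Let $J:L^2(M_\varepsilon)\to L^2(\Omega)$ be restriction to $\Omega^+\cup\Omega^-$. We omit $J$ inside forms and inner products.

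**Hypotheses.** There are radii $\rho_i^\pm\in(d_i,1]$ and a constant $A$ with the following properties.

- **(H1)** The half-balls $Y_i^\pm=\{|x-x_i^\pm|<\rho_i^\pm,\ \pm x_n>0\}$ are pairwise disjoint and lie in $\Omega^\pm$. Moreover, $\rho_\varepsilon:=\max_{i,\pm}\rho_i^\pm\to0$ and $h_\varepsilon:=\max_i h_i\to0$.
- **(H2)** $\eta_\varepsilon:=\max_{i,\pm}(\rho_i^\pm)^{n-1}q_i\to0$, where $q_i=d_i^{2-n}$ if $n\ge3$ and $q_i=-\ln d_i$ if $n=2$.
- **(H3)** $\sum_i\kappa_i\,g(x_i^+,x_i^-)\to\int_\Gamma\int_\Gamma Kg\,dx\,dy$ for every $g\in C(\overline\Gamma\times\overline\Gamma)$.
- **(H4)** $(d_i/\rho_i^\pm)^{n-1}\le A h_i$ for all $i$ and both signs.

> **Theorem.** Assume (H1)–(H4). If $f_\varepsilon$ is bounded in $L^2(M_\varepsilon)$ and $Jf_\varepsilon\rightharpoonup f$ in $L^2(\Omega)$, then $JR_\varepsilon f_\varepsilon\to Rf$ strongly in $H^1(\Omega\setminus\Gamma)$.

### Previous results

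For periodic passages joining opposite points, Del Vecchio [3] obtained a local $\delta'$-condition in the limit. Khrabustovskyi [6] proved operator estimates for the local problem when $\rho^{n-1}q$ stays bounded below, a regime complementary to (H2). Anné and Post [2] studied handles attached in the interior of a manifold.

The non-local result is due to Exner and Khrabustovskyi [5, Theorem 2.3], and theirs is the only earlier proof I know. They take $K$ symmetric and positive, and assume (H1)–(H3) together with:

- **(a)** $\kappa_i\le C(\rho_i^\pm)^{n-1}$;
- **(b)** $D_i^\pm$ contains a disc of radius $cd_i$;
- **(c)** the first non-zero Neumann eigenvalue of $D_i^\pm$ is at least $cd_i^{-2}$.

They conclude that $JR_\varepsilon f_\varepsilon\rightharpoonup Rf$ weakly in $V$ whenever $Jf_\varepsilon\rightharpoonup f$ and $\|f_\varepsilon\|_{T_\varepsilon}\to0$.

Conditions (a) and (b) imply (H4), because
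$$c'd_i^{n-1}\le|D_i^\pm|=h_i\kappa_i\le Ch_i(\rho_i^\pm)^{n-1}.$$
So the Theorem contains their result in full.

### What is new

The proof in [5] compares the mean over a mouth with the mean over a larger disc through five lemmas. These pass through a cylinder, a small half-ball and two hemispheres. The weak formulation is then split into eleven terms, one of which is split into four more. Both the test function and the unknown limit are approximated by smooth functions.

Here Lemma 1 replaces the five lemmas. It compares the mouth with *its own dilate*, and the computation needs only the fundamental theorem of calculus and Cauchy–Schwarz. Lemma 2 deduces the convergence of the interface forms. A single energy identity then proves the Theorem, with no smooth approximation in $V$.

The argument also gives a stronger statement. No assumption on the shapes of the mouths is needed beyond their being Lipschitz, $f_\varepsilon$ need only be bounded on the passages, and the convergence is strong. Section 4, which is not needed for the Theorem, derives norm-resolvent convergence and recovers the spectral and semigroup theorems of [5].

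### Standard facts used

**Poincaré's inequality.** On a half-ball $Y$ of radius $\rho$, one has $\|u-\langle u\rangle_Y\|_Y\le C_n\rho\|\nabla u\|_Y$.

**The Rellich–Kondrachov theorem** [1, Theorem 6.3]. If $U$ is a bounded open set with the cone property, the maps $H^1(U)\to L^2(U)$ and $H^1(U)\to L^2(U\cap\Pi)$ are compact.

We take the trace $u^\pm$ on the set $\Gamma^\pm$, defined as the union of the open flat faces of all half-balls in $\Omega^\pm$ based on $\Pi$. This set contains $\Gamma$, and can be larger if part of $\partial\Omega$ lies in $\Pi$. We extend the traces by zero to $\Pi$. Doubling $\Omega^\pm$ across $\Gamma^\pm$ preserves the cone property, since at points of $\Gamma^\pm$ one can use a slightly shrunken limit of cones. By even reflection, therefore,
$$V\hookrightarrow L^2(\Omega)\quad\text{and}\quad V\ni u\mapsto(u^+,u^-)\in X:=L^2(\Pi)^2\quad\text{are compact.}\tag{3}$$

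## 2. Two lemmas

**Lemma 1.** *Let $0<d<\rho$ and $Y=\{|x|<\rho,\ x_n>0\}$. Let $S$ be any non-empty open subset of the unit disc of $\Pi$. Then every $u\in H^1(Y)$ satisfies*
$$\big|\langle u\rangle_{dS}-\langle u\rangle_{\rho S}\big|^2\le\frac4{|S|}\Big(\int_d^\rho s^{1-n}\,ds\Big)\|\nabla u\|_Y^2 .$$

*Proof.* We may assume $u\in C^1(\overline Y)$. We dilate $dS$ to $\rho S$ while raising it and lowering it again. For $d\le s\le\rho$ put
$$\tau(s)=\min\{s-d,\ \rho-s\},\qquad m(s)=\frac1{|S|}\int_S u\big(s\xi,\tau(s)\big)\,d\xi .$$
These points lie in $\overline Y$ because $s+\tau(s)\le\rho$. We have $m(d)=\langle u\rangle_{dS}$ and $m(\rho)=\langle u\rangle_{\rho S}$.

Each point moves with velocity $(\xi,\pm1)$, whose squared length is at most $2$. Cauchy–Schwarz and the substitution $y=s\xi$ give
$$s^{n-1}|m'(s)|^2\le\frac2{|S|}\int_{sS}|\nabla u(y,\tau(s))|^2\,dy .$$
Integrate in $s$, substituting $x_n=\tau(s)$ on each half of $[d,\rho]$. This yields
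$$\int_d^\rho s^{n-1}|m'|^2\,ds\le\frac4{|S|}\|\nabla u\|_Y^2 .$$
Finally, $|m(\rho)-m(d)|^2\le\int_d^\rho s^{1-n}\,ds\cdot\int_d^\rho s^{n-1}|m'|^2\,ds$. ∎

For $u,v\in V$ define
$$[u]_i=\langle u^+\rangle_{D_i^+}-\langle u^-\rangle_{D_i^-},\qquad b_\varepsilon(u,v)=\sum_i\kappa_i\,[u]_i\,\overline{[v]_i}.$$

**Lemma 2.** *Assume (H1)–(H4). If $u_\varepsilon\rightharpoonup u$ and $v_\varepsilon\rightharpoonup v$ in $V$, then $b_\varepsilon(u_\varepsilon,v_\varepsilon)\to b(u,v)$.*

*Proof.* Let $E_i^\pm$ be the dilate of $D_i^\pm$ about $x_i^\pm$ by the factor $\rho_i^\pm/d_i$. It lies in the flat face of $Y_i^\pm$, so for each sign these sets are disjoint. Hypothesis (H4) says exactly that
$$\kappa_i\le A|E_i^\pm| .$$
Define $[\,\cdot\,]_i'$ and $b_\varepsilon'$ on $X$ by using $E_i^\pm$ in place of $D_i^\pm$. Since $|E|\,|\langle\varphi\rangle_E|^2\le\|\varphi\|_E^2$, we have
$$\sum_i\kappa_i\big|[\varphi]_i'\big|^2\le2A\|\varphi\|_X^2\qquad(\varphi\in X).\tag{4}$$

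Apply Lemma 1 in $Y_i^\pm$. There $|E_i^\pm|=(\rho_i^\pm)^{n-1}|S|$, and the integral in the lemma is at most $q_i$. Hence, for $w\in V$,
$$\kappa_i\big|\langle w^\pm\rangle_{D_i^\pm}-\langle w^\pm\rangle_{E_i^\pm}\big|^2\le4A\eta_\varepsilon\|\nabla w\|_{Y_i^\pm}^2 .$$
Summing over the disjoint half-balls gives
$$\sum_i\kappa_i\big|[w]_i-[w]_i'\big|^2\le8A\eta_\varepsilon\|w\|_V^2 .\tag{5}$$

By (4), (5) and Cauchy–Schwarz, $b_\varepsilon(u_\varepsilon,v_\varepsilon)-b'_\varepsilon(u_\varepsilon,v_\varepsilon)\to0$. The traces of $u_\varepsilon$ and $v_\varepsilon$ converge in $X$ by (3). The form $b$ is bounded on $X$, and the forms $b_\varepsilon'$ are uniformly bounded on $X$ by (4). It therefore suffices to show that $b_\varepsilon'(\varphi,\psi)\to b(\varphi,\psi)$ for $\varphi,\psi$ in the dense subspace $C_c(\Pi)^2$.

For such $\varphi$, uniform continuity gives
$$[\varphi]_i'=\varphi^+(x_i^+)-\varphi^-(x_i^-)+o(1)$$
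uniformly in $i$, and likewise for $\psi$. The sum $\sum_i\kappa_i$ is bounded, by (H3) with $g=1$. The claim is now (H3) with $g(x,y)=(\varphi^+(x)-\varphi^-(y))\overline{(\psi^+(x)-\psi^-(y))}$. ∎

## 3. Proof of the Theorem

Put $u=Rf$ and $u_\varepsilon=R_\varepsilon f_\varepsilon$. We make $u$ constant on each mouth, extend it affinely along the passages, and compare the result with $u_\varepsilon$.

**Step 1: flatten $u$.** By (H4) and $h_\varepsilon\to0$, we have $2d_i\le\rho_i^\pm$ for small $\varepsilon$. Let $c_i^\pm=\langle u\rangle_{Y_i^\pm}$, and define
$$\chi_i^\pm(x)=\min\Big\{1,\ \Big(2-\frac{2|x-x_i^\pm|}{\rho_i^\pm}\Big)_+\Big\},\qquad w_\varepsilon=u-\sum_i\chi_i^\pm\,(u-c_i^\pm)\quad\text{on }\Omega^\pm .$$
Then $w_\varepsilon^\pm=c_i^\pm$ on $D_i^\pm$. Since $|\nabla\chi_i^\pm|\le2/\rho_i^\pm$, Poincaré's inequality gives
$$\|w_\varepsilon-u\|_V^2\le C\sum_{i,\pm}\|\nabla u\|_{Y_i^\pm}^2\le C\|\nabla u\|^2_{\Omega\cap\{0<|x_n|<\rho_\varepsilon\}}\longrightarrow0 .\tag{6}$$

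**Step 2: extend to the passages.** On $T_i$ set $w_\varepsilon(y,t)=c_i^-+(c_i^+-c_i^-)\,t/h_i$. Then $w_\varepsilon\in H^1(M_\varepsilon)$. For every $z\in H^1(M_\varepsilon)$ we have $\int_{T_i}\partial_tz=|D_i^+|\,[z]_i$, and so
$$(\nabla w_\varepsilon,\nabla z)_{T_\varepsilon}=b_\varepsilon(w_\varepsilon,z).\tag{7}$$
Squaring and integrating $z(y,t)=z^+(y)-\int_t^{h_i}\partial_tz(y,s)\,ds$ gives
$$\|z\|_{T_\varepsilon}^2\le2h_\varepsilon\|z^+\|_\Gamma^2+2h_\varepsilon^2\|\nabla z\|_{T_\varepsilon}^2\le Ch_\varepsilon\big(\|z\|_V^2+\|\nabla z\|_{T_\varepsilon}^2\big).\tag{8}$$
By (6), (7) and Lemma 2, $\|\nabla w_\varepsilon\|_{T_\varepsilon}^2\to b(u,u)$. Together with (6) and (8), this shows that $\|w_\varepsilon\|_\varepsilon$ is bounded.

**Step 3: compare.** The difference $z_\varepsilon=u_\varepsilon-w_\varepsilon$ is bounded in $H^1(M_\varepsilon)$. By (2) and (7),
$$\|z_\varepsilon\|_\varepsilon^2=(f_\varepsilon,z_\varepsilon)_\Omega-(w_\varepsilon,z_\varepsilon)_V-b_\varepsilon(w_\varepsilon,z_\varepsilon)+(f_\varepsilon-w_\varepsilon,z_\varepsilon)_{T_\varepsilon}.$$
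The last term tends to $0$ by (8).

Every subsequence has a further subsequence along which $Jz_\varepsilon$ converges to some $z$, weakly in $V$ and strongly in $L^2(\Omega)$. Along it, (6) and Lemma 2 give
$$\|z_\varepsilon\|_\varepsilon^2\longrightarrow(f,z)_\Omega-(u,z)_V-b(u,z),$$
and this limit is $0$ by (1). Hence $\|z_\varepsilon\|_\varepsilon\to0$ along the whole sequence. By (6), $Ju_\varepsilon\to u$ in $V$. ∎

## 4. Consequences

Parts (ii) and (iii) below are Theorems 2.5 and 2.6 of [5], under the present weaker hypotheses. Note that $J^*$ is extension by zero to the passages.

**Corollary.** *Assume (H1)–(H4).*

*(i) $\|JR_\varepsilon-RJ\|_{L^2(M_\varepsilon)\to V}\to0$ and $\|R_\varepsilon-J^*RJ\|_{L^2(M_\varepsilon)\to L^2(M_\varepsilon)}\to0$.*

*(ii) The eigenvalues of $H_\varepsilon$ and $H$, ordered increasingly with multiplicity, satisfy $\lambda_{k,\varepsilon}\to\lambda_k$ for every $k$. If $u$ is an eigenfunction of $H$ with eigenvalue $\lambda$, then $Ju_\varepsilon\to u$ in $L^2(\Omega)$ for some $u_\varepsilon$ in the span of the eigenfunctions of $H_\varepsilon$ with indices in $\{k:\lambda_k=\lambda\}$.*

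*(iii) If $\|f_\varepsilon\|_\varepsilon$ is bounded and $Jf_\varepsilon\rightharpoonup f$ in $L^2(\Omega)$, then $Je^{-tH_\varepsilon}f_\varepsilon\to e^{-tH}f$ in $L^2(\Omega)$, uniformly on every interval $0\le t\le t_0$.*

*Proof.* (i) Take any unit vectors $f_\varepsilon\in L^2(M_\varepsilon)$. Every subsequence has a further one along which $Jf_\varepsilon\rightharpoonup f$ for some $f$. The map $R:L^2(\Omega)\to V$ is compact: by (1), it is the adjoint of the compact embedding of $V$, equipped with $(\cdot,\cdot)_V+b$, into $L^2(\Omega)$. So $RJf_\varepsilon\to Rf$ in $V$. The Theorem gives the same limit for $JR_\varepsilon f_\varepsilon$, which proves the first claim. The second follows because $\|R_\varepsilon f_\varepsilon\|_{T_\varepsilon}^2\le Ch_\varepsilon$ by (8).

For the other parts we use the following consequence of (i):
$$\|JF(R_\varepsilon)-F(R)J\|_{L^2\to L^2}\to0\qquad(F\in C[0,1]).\tag{9}$$
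This holds for monomials by induction, and then for all $F$ by the Weierstrass theorem. The operator in (9) is linear in $F$ and has norm at most $2\|F\|_\infty$. The convergence is therefore uniform on compact subsets of $C[0,1]$.

(ii) The operators $R_\varepsilon$ and $J^*RJ=R\oplus0$ are compact and non-negative. The min–max principle gives
$$\big|(1+\lambda_{k,\varepsilon})^{-1}-(1+\lambda_k)^{-1}\big|\le\|R_\varepsilon-J^*RJ\|\to0 .$$
Choose a continuous $F$ that equals $1$ at $(1+\lambda)^{-1}$ and whose support contains no other point of the spectrum of $R$. For small $\varepsilon$, the vector $u_\varepsilon=F(R_\varepsilon)J^*u$ lies in the required span. By (9), $Ju_\varepsilon\to F(R)u=u$.

(iii) Write $f_\varepsilon=R_\varepsilon^{1/2}g_\varepsilon$, so that $\|g_\varepsilon\|_{M_\varepsilon}=\|f_\varepsilon\|_\varepsilon$ is bounded. Put $F_t(r)=r^{1/2}e^{-t(1/r-1)}$ and $F_t(0)=0$. This function is jointly continuous on $[0,t_0]\times[0,1]$, so the $F_t$ form a compact subset of $C[0,1]$. By (9),
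$$Je^{-tH_\varepsilon}f_\varepsilon-e^{-tH}R^{1/2}Jg_\varepsilon\to0\quad\text{in }L^2(\Omega),\text{ uniformly in }t\in[0,t_0].$$
By (3), $Jf_\varepsilon\to f$ strongly in $L^2(\Omega)$. The case $t=0$ therefore shows that $R^{1/2}Jg_\varepsilon\to f$. Since $\|e^{-tH}\|\le1$, the claim follows. ∎

## Credit for the ideas

The comparison function in Section 3 is the test function of [5], with point values replaced by half-ball means. Such means are also used in the correctors of [6]. The elementary estimate (8) appears in [5, Lemma 4.7]. Lemma 1 follows the classical idea of bounding an electrical resistance by exhibiting a flow (Thomson's principle; see [4]). The functional-calculus step (9) is standard for operators on varying Hilbert spaces [7]. No result of [2]–[7] is assumed in the proofs.
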